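\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\newtheorem{ex}[Prop]{Example}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title[Assouad-Nagata dimension without distortion estimates]
{Assouad-Nagata dimension of connected Lie groups without distortion estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Higes and Peng that a connected Lie group $G$
with a left invariant Riemannian metric has asymptotic Assouad-Nagata dimension
$\dim(G/C)$, where $C$ is a maximal compact subgroup. The proof never estimates the
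distortion of a subgroup. Instead, a mountain climbing argument shows that linear
connectedness passes from a group to the kernel of a homomorphism onto $\RR$. For simply
connected solvable groups this gives a control function at all scales that depends only
on the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Assouad-Nagata dimension \cite{Assouad} counts the colours needed to cover a metric
space, at each scale $r$, by sets of diameter $O(r)$ so that sets of the same colour are
$r$ apart. When it is finite, the space has good embedding and Lipschitz extension
properties \cite{LS}. Restricting to large $r$ gives a quasi-isometry invariant, the
asymptotic Assouad-Nagata dimension $\asdim_{AN}$. Allowing any bound in place of $O(r)$
gives Gromov's asymptotic dimension $\asdim$ \cite{Gromov}.

Let $G$ be a connected Lie group with a left invariant Riemannian metric and let $C$ be a
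maximal compact subgroup. Carlsson and Goldfarb \cite{CG} showed that
$\asdim G=\dim(G/C)$. Higes and Peng \cite{HP} obtained the linear version
\[
\asdim_{AN}G=\dim(G/C).
\]
They cut $G$ into pieces by exact sequences and apply the Hurewicz theorem of Brodskiy,
Dydak, Levin and Mitra \cite{BDLM}. The difficulty is that a subgroup enters that theorem
with the metric restricted from $G$, which may be far from its own Riemannian metric.
Higes and Peng determine these restricted metrics. They use Karidi's description of balls
in nilpotent groups \cite{Karidi} and the theorems of Osin \cite{Osin} and Cornulier
\cite{Cornulier} on the exponential radical, together with the nilshadow of a group of
polynomial growth \cite{Breuillard}. Nilpotent, solvable, semisimple and general groups
are treated in turn. We know of no other proof in the literature. Theirs can be shortened
by first passing to a triangulable group \cite[Lemma 6.7]{Cornulier}, but both the
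polynomial and the exponential distortion estimates are then still needed.

In this paper we show that the restricted metrics need not be determined. It is enough to
know that they are \emph{linearly connected}: a point at distance less than $r$ from the
identity is joined to it, inside the subgroup, by a path of diameter $O(r)$. The length of
the path is irrelevant. Our main observation, Lemma \ref{Kernel}, is that this property
always passes to the kernel of a homomorphism onto $\RR$. Its proof uses only the topology
of a rectangle. A simply connected solvable group is reduced to a point by taking such
kernels, so one induction on the dimension handles all these groups, whatever their
growth. It also shows that the constant in $O(r)$ depends on the dimension alone, and not
on the group or on its Riemannian metric.

The remaining ingredients are known, and we include short proofs of them. The colouring in
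Lemma \ref{Extension} follows the Kolmogorov trick of \cite{BDLM} and its streamlined form
for real-valued functions, due to J{\o}rgensen and Lang \cite{JL}. The reduction to simply
connected solvable groups appears in stronger forms in \cite{Cornulier} and \cite{CKLNO}.
The lower bound is part of the theorem of \cite{CG}. Two further ideas should be credited.
The planar argument in Lemma \ref{Kernel} is a form of the classical mountain climbing
lemma (see \cite{Whittaker}), and Le Donne \cite{LeDonne} related linear connectedness to
the Assouad-Nagata dimension for invariant metrics on $\RR$. The proof of the main theorem
quotes only textbook Lie theory, textbook algebraic topology and the \v{S}varc-Milnor
lemma.

Section \ref{Colourings} contains the definitions. In Section \ref{Extensions} we prove
the two lemmas on homomorphisms onto $\RR$, and in Section \ref{Solvable} we apply them to
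simply connected solvable groups. In Section \ref{General} we deduce the theorem of Higes
and Peng (Theorem \ref{Main}), followed by their formulas for the Assouad-Nagata dimension
at all scales, for cocompact lattices and for polycyclic groups.

\section{Assouad-Nagata dimension and colourings}\label{Colourings}

Let $X$ be a metric space and $r>0$. An \emph{$r$-chain} is a finite sequence in which
consecutive points are at distance less than $r$. Two points of $U\subset X$ are in the
same \emph{$r$-component} of $U$ if an $r$-chain in $U$ joins them. A set is
\emph{$b$-bounded} if its diameter is at most $b$.

\begin{Def}
A nondecreasing function $D:(0,\infty)\to[0,\infty)$ is an \emph{$n$-dimensional control
function} for $X$ if, for every $r>0$, the space $X$ is a union of $n+1$ sets whose
$r$-components are $D(r)$-bounded. We write
\begin{itemize}
\item $\asdim X\le n$ if there is such a function;
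\item $\asdim_{AN}X\le n$ if there is one of the form $D(r)=cr+b$;
\item $\dim_{AN}X\le n$ if there is one of the form $D(r)=cr$.
\end{itemize}
\end{Def}

Thus $\asdim X\le\asdim_{AN}X\le\dim_{AN}X$. Pulling back covers shows that the first two
numbers are quasi-isometry invariants. In the induction we keep the number of colours
fixed and count the colours that a point misses, as in \cite{BDLM}.

\begin{Def}
A \emph{$(k,m)$-colouring} of $X$ is a family of subsets $U_0,\dots,U_{k-1}$ such that
each point of $X$ lies outside at most $m$ of them. The space $X$ is
\emph{$(k,m)$-colourable with constant $c$} if, for every $r>0$, it has a
$(k,m)$-colouring in which the $r$-components of each $U_j$ are $cr$-bounded.
\end{Def}

A point is $(k,0)$-colourable with constant $0$. A space $X$ is $(n+1,n)$-colourable with
constant $c$ exactly when $cr$ is an $n$-dimensional control function for $X$. We need one
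standard fact about unions (compare \cite{BDLM}).

\begin{Lem}\label{Union}
Let $U,V\subset X$. Suppose that the $r$-components of $U$ are $a$-bounded and the
$(a+2r)$-components of $V$ are $b$-bounded. Then the $r$-components of $U\cup V$ are
$(b+2a+2r)$-bounded.
\end{Lem}

\begin{proof}
In an $r$-chain in $U\cup V$, any run of consecutive terms outside $V$ is $a$-bounded.
This settles the case of a chain that misses $V$. Otherwise the terms in $V$ form an
$(a+2r)$-chain, and every term is within $a+r$ of one of them.
\end{proof}

\section{Dimension of extensions of the real line}\label{Extensions}

In this section $H$ is a Lie group with a left invariant metric $d$ that induces its
topology and has compact closed balls. We call such a metric \emph{admissible}; it need
not be a path metric. Closed subgroups carry the restricted metric, which is again
admissible. Put
\[
\|x\|=d(1,x),\qquad B(r)=\{x\in H:\|x\|<r\}.
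\]
Then $\|x^{-1}\|=\|x\|$ and $\|xy\|\le\|x\|+\|y\|$.

\begin{Def}
Let $\lambda\ge1$. The group $H$ is \emph{$\lambda$-linearly connected} if, for every
$r>0$, each point of $B(r)$ is joined to $1$ by a continuous path in $B(\lambda r)$.
\end{Def}

A connected Lie group with a left invariant Riemannian metric is $1$-linearly connected.

For the next two lemmas, assume that $H$ is $\lambda$-linearly connected and that
\[
1\longrightarrow N\longrightarrow H\stackrel{f}{\longrightarrow}\RR\longrightarrow 0
\]
is an exact sequence of Lie groups. Since the differential of $f$ is nonzero, there is a
one-parameter subgroup $\sigma:\RR\to H$ with $f(\sigma(t))=t$.

The idea of the first lemma is to regard $f$ as a height. If two climbers move along a path
in $H$ and always keep equal heights, the quotient of their positions moves inside $N$.

\begin{Lem}\label{Kernel}
The kernel $N$ is $4\lambda$-linearly connected.
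\end{Lem}

\begin{proof}
Let $x\in N$ with $\|x\|<r$, and let $\gamma:[0,1]\to B(\lambda r)$ be a path in $H$ from
$1$ to $x$. Extend it to $[0,2]$ by $\gamma(1+u)=x\gamma(u)$. The extended path lies in
$B(2\lambda r)$, and $f(\gamma(1+u))=f(\gamma(u))$ for $u\in[0,1]$. Hence $f\circ\gamma$
attains its minimum at some $p\in[0,1]$ and again at $p+1$, and it attains its maximum at
some $q\in[p,p+1]$. On the possibly degenerate rectangle $Q=[p,q]\times[q,p+1]$ define
\[
\Phi(s,t)=\gamma(t)\gamma(s)^{-1},\qquad
F(s,t)=f(\Phi(s,t))=f(\gamma(t))-f(\gamma(s)).
\]
Then $\|\Phi\|<4\lambda r$ on $Q$. At the opposite corners $v_0=(q,q)$ and $v_1=(p,p+1)$
we have $\Phi(v_0)=1$ and $\Phi(v_1)=x$. By the choice of $p$ and $q$,
\begin{itemize}
\item $F\ge0$ on the sides $t=q$ and $s=p$, which together join $v_0$ to $v_1$;
\item $F\le0$ on the sides $s=q$ and $t=p+1$, which also join $v_0$ to $v_1$.
\end{itemize}

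The continuous map $\Psi:Q\to N$ given by $\Psi(v)=\Phi(v)\sigma(-F(v))$ agrees with
$\Phi$ where $F=0$. So the open subset $O=\{\|\Psi\|<4\lambda r\}$ of $Q$ contains
$\{F=0\}$. The open sets
\[
O_+=O\cup\{F>0\},\qquad O_-=O\cup\{F<0\}
\]
cover $Q$ and intersect in $O$, and each contains a path from $v_0$ to $v_1$. The
Mayer-Vietoris sequence
\[
0=H_1(Q)\longrightarrow H_0(O)\longrightarrow H_0(O_+)\oplus H_0(O_-)
\]
shows that $O$ also contains a path from $v_0$ to $v_1$. Its image under $\Psi$ joins $1$
to $x$ in $N\cap B(4\lambda r)$.
\end{proof}

\begin{Lem}\label{Extension}
If $N$ is $(k,m)$-colourable with constant $c$, then $H$ is $(k,m+1)$-colourable with
constant $(c'+2)^2$, where $c'=c(1+2k\lambda)+2k\lambda$.
\end{Lem}

\begin{proof}
Fix $r>0$ and put
\[
w=\sup\{|f(x)|:x\in B(r)\}.
\]
This is finite because closed balls are compact, and positive because $\sigma(t)\in B(r)$
for small $t$. If $|t|<w$, then by the symmetry of $B(r)$ there is $x\in B(r)$ with $t$
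between $0$ and $f(x)$. The intermediate value theorem, along a path from $1$ to $x$ in
$B(\lambda r)$, gives $g\in B(\lambda r)$ with $f(g)=t$. Passing to $g^k$ we obtain
\begin{equation}\label{Onto}
(-kw,kw)\subset f(B(k\lambda r)).
\end{equation}

Partition $H$ into \emph{strips} $E_l$, and group these $k$ at a time into \emph{slabs}
$\Sigma_i$:
\[
E_l=f^{-1}\big([lw,(l+1)w)\big),\qquad
\Sigma_i=E_{ik}\cup\dots\cup E_{ik+k-1}\qquad(l,i\in\ZZ).
\]
We colour $\Sigma_i$ at the scale $s_i$, where $s_i=r$ for even $i$ and $s_i=(c'+2)r$ for
odd $i$. The fibre $N_i=f^{-1}(ikw)$ is a left translate of $N$. So it has a
$(k,m)$-colouring whose sets have $c(1+2k\lambda)s_i$-bounded
$(1+2k\lambda)s_i$-components. By \eqref{Onto}, each $x\in\Sigma_i$ can be moved into
$N_i$ by right multiplication by an element of $B(k\lambda r)$. This defines a map
$\pi_i:\Sigma_i\to N_i$ with
\[
d(x,\pi_i(x))<k\lambda r\le k\lambda s_i.
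\]
Pull back the colouring by $\pi_i$ to a $(k,m)$-colouring $V_{i,0},\dots,V_{i,k-1}$ of
$\Sigma_i$. Since $\pi_i$ sends $s_i$-chains to $(1+2k\lambda)s_i$-chains, the
$s_i$-components of each $V_{i,j}$ are $c's_i$-bounded.

Now erase one colour from each strip, in cyclic order:
\[
U_j=\bigcup_{i\in\ZZ}\big(V_{i,j}\setminus E_{ik+j}\big),\qquad j=0,\dots,k-1.
\]
Each point loses at most one colour, so this is a $(k,m+1)$-colouring of $H$.

If $d(x,y)<r$, then $|f(x)-f(y)|\le w$, so $x$ and $y$ lie in equal or adjacent strips. As
$U_j$ misses every $k$-th strip, an $r$-chain in $U_j$ stays in two adjacent slabs. It
therefore lies in $V_{i,j}\cup V_{i',j}$ for some even $i$ and odd $i'$. Apply Lemma
\ref{Union} with $a=c'r$ and $b=c'(c'+2)r$. The diameter of the chain is at most
\[
c'(c'+2)r+2c'r+2r\le(c'+2)^2r.\qedhere
\]
\end{proof}

\begin{ex}
Distortion affects only the width $w$ of the strips. If $H\cong\RR$ is the centre of the
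Heisenberg group with a restricted Riemannian metric, $w$ grows like $r^2$. If $H$ is the
translation subgroup of the $ax+b$ group, $w$ grows exponentially. The proof does not use
how $w$ depends on $r$.
\end{ex}

\section{Assouad-Nagata dimension of simply connected solvable groups}\label{Solvable}

Simply connected groups are understood to be connected. Let $S$ be a simply connected
solvable Lie group of dimension $n\ge1$, with Lie algebra $\mathfrak s$. A nonzero linear
form on $\mathfrak s$ that vanishes on $[\mathfrak s,\mathfrak s]$ integrates to a
surjective homomorphism $f:S\to\RR$. With $N$ and $\sigma$ as above,
$(x,t)\mapsto x\sigma(t)$ is a diffeomorphism $N\times\RR\to S$. So $N$ is a simply
connected solvable Lie group of dimension $n-1$. Every compact subgroup of $S$ lies in $N$,
and hence is trivial by induction.

\begin{Thm}\label{SolvableThm}
Let $S$ be a simply connected solvable Lie group of dimension $n$ with a $\lambda$-linearly
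connected admissible metric. Then $\dim_{AN}S\le n$, with a control function that depends
only on $n$ and $\lambda$.
\end{Thm}

\begin{proof}
Fix $k\ge1$. We show by induction on $n$, for all $\lambda$ at once, that $S$ is
$(k,n)$-colourable with a constant depending only on $k$, $n$ and $\lambda$. For $n=0$ the
group is a point. For $n\ge1$ take $f$ and $N$ as above. By Lemma \ref{Kernel}, the
restricted metric on $N$ is $4\lambda$-linearly connected. So $N$ is $(k,n-1)$-colourable
by the induction hypothesis, and Lemma \ref{Extension} completes the step. The theorem is
the case $k=n+1$.
\end{proof}

\begin{Rem}
The theorem applies with $\lambda=1$ to every left invariant Riemannian, Finsler or
sub-Riemannian metric. For $n=1$ linear connectedness is also necessary for the bound
$\dim_{AN}S\le1$, by \cite[Theorem 2.1]{LeDonne}.
\end{Rem}

\section{Assouad-Nagata dimension of arbitrary connected Lie groups}\label{General}

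From now on each connected Lie group carries a left invariant Riemannian metric of its own.
Any two choices are bilipschitz equivalent. We recall two classical facts.

\begin{itemize}
\item (Cartan-Malcev-Iwasawa, \cite[Chapter XV]{Hochschild}.) In a connected Lie group $G$
every compact subgroup lies in a maximal one $C$. All such $C$ are conjugate, and $G/C$ is
diffeomorphic to a Euclidean space.
\item (\v{S}varc-Milnor, \cite[Section 4.C]{CH}.) If a connected Lie group, or a finitely
generated group with a word metric, acts continuously, properly and cocompactly by
isometries on a proper geodesic space, then it is quasi-isometric to that space.
\end{itemize}

Put $\delta(G)=\dim(G/C)$. By the first fact this is the least codimension of a compact
subgroup of $G$.

\begin{Lem}\label{Moves}
Let $G$ be a connected Lie group and let $G'$ be one of the following:
\begin{enumerate}
\item a closed connected cocompact subgroup of $G$;
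\item the quotient of $G$ by a compact normal subgroup;
\item a semidirect product $G\rtimes T$ with a torus $T$.
\end{enumerate}
Then $G'$ is quasi-isometric to $G$, and $\delta(G')\le\delta(G)$.
\end{Lem}

\begin{proof}
The first assertion is the \v{S}varc-Milnor lemma, applied to the action of $G'$ on $G$ in
case (1) and of $G$ on $G'$ in the other cases. For the second, it suffices to find a
compact subgroup $C'$ of $G'$ with $\dim(G'/C')\le\dim(G/C)$. In case (1) take
$C'=G'\cap C$, so that $G'/C'$ is an orbit in $G/C$. In case (2) take the image of $C$. In
case (3) take a maximal compact subgroup $C'$ containing $C$. It contains a conjugate of
$T$, so $G$ acts transitively on $G'/C'$, with a stabilizer containing $C$.
\end{proof}

\begin{Prop}[compare \cite{Cornulier, CKLNO}]\label{Reduction}
Every connected Lie group $G$ is quasi-isometric to a simply connected solvable Lie group
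$S$ with $\dim S\le\delta(G)$.
\end{Prop}

\begin{proof}
A simply connected solvable Lie group $S$ has no nontrivial compact subgroup, so
$\delta(S)=\dim S$. It is therefore enough to reach such a group from $G$ by the operations
of Lemma \ref{Moves}.

\emph{Step 1: reaching a solvable group.} The facts on semisimple groups used here are in
\cite[Theorems 4.69, 6.31, 6.46 and Proposition 7.9]{Knapp}. Write $G=RL$, where $R$ is the
radical and $L$ is a Levi subgroup, taken with its own Lie group topology. Let $L=NAK$ be
an Iwasawa decomposition. Then $W=RNA$ is a connected solvable subgroup and $G=WK$.

The connected group $K$ contains the discrete centre $Z(L)$, and $K/Z(L)$ is compact. Hence
$K=VK_1$, where $V$ is connected and central in $K$, and $K_1$ is semisimple and, by Weyl's
theorem, compact. The linear semisimple group $\Ad_G(L)$ has finite centre, so a finite
index subgroup of $Z(L)$ lies in $Z(G)$. Thus $K$ has compact image in $G/Z(G)$, and the
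closure $T$ of the image of $V$ is a torus. It acts on $G$ by conjugation and fixes $K$
pointwise.

Form $G'=G\rtimes T$. For $v\in V$, with image $\bar v\in T$, the element
$\hat v=v\bar v^{-1}$ of $G'$ centralizes $G$. These elements form a connected abelian
subgroup $\hat V$. So $W\hat V$ is a connected solvable subgroup of $G'$, and so is its
closure. This closure is cocompact, because
\[
G'=WVK_1T=W\hat V\cdot K_1T.
\]
Operations (3) and (1) thus lead to a connected solvable Lie group.

\emph{Step 2: reaching a simply connected group.} Suppose now that $G$ is solvable. By
Lie's theorem the connected group $D=\overline{[G,G]}$ is nilpotent. So it has a unique
maximal compact subgroup $M$, and $D/M$ is simply connected. By uniqueness $M$ is normal in
$G$. After dividing $G$ and $D$ by $M$, we may assume that $D$ is simply connected. The
connected abelian group $G/D$ is the product of some $\RR^a$ and a torus. The preimage $S$
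of $\RR^a$ in $G$ is closed, cocompact and solvable. It is simply connected because $D$ and
$S/D\cong\RR^a$ are.
\end{proof}

The next inequality is part of \cite[Corollary 3.6]{CG}, and it is quoted from there in
\cite{HP}. For completeness we give the standard argument for uniformly contractible
manifolds (compare \cite{Gromov, Roe}).

\begin{Prop}\label{Lower}
Every connected Lie group $G$ satisfies $\asdim G\ge\delta(G)$.
\end{Prop}

\begin{proof}
We may assume $n=\delta(G)\ge1$. With an invariant Riemannian metric, $X=G/C\cong\RR^n$ is
quasi-isometric to $G$. Being homogeneous and contractible, $X$ is uniformly contractible:
for each $\rho$ there is $\rho'$ such that every $\rho$-ball contracts in the concentric
$\rho'$-ball.

Suppose that $X$ is a union of $n$ sets with uniformly bounded $2$-components. The open
$1$-neighbourhoods of these components form a uniformly bounded, locally finite cover. Its
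nerve $P$ is a locally finite complex of dimension less than $n$, and a partition of unity
gives a proper map $\varphi:X\to P$. Send each vertex of $P$ to a point of the
corresponding set, and extend over the skeleta by uniform contractibility so that simplices
have uniformly bounded images. The resulting map $\psi:P\to X$ is proper, and $\psi\varphi$
is at bounded distance from the identity. The same induction, over a triangulation of $X$
with $1$-bounded simplices, joins $\psi\varphi$ to the identity by a homotopy with
uniformly bounded tracks. Such a homotopy is proper. So the identity of
$H^n_c(X;\ZZ)=\ZZ$ factors through $H^n_c(P;\ZZ)=0$, a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{Thm}[Higes-Peng]\label{Main}
Let $G$ be a connected Lie group with a left invariant Riemannian metric, and let $C$ be a
maximal compact subgroup. Then
\[
\asdim_{AN}G=\dim(G/C).
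\]
\end{Thm}

\begin{proof}
Take $S$ as in Proposition \ref{Reduction}. Proposition \ref{Lower}, quasi-isometry
invariance and Theorem \ref{SolvableThm} give
\[
\delta(G)\le\asdim G\le\asdim_{AN}G=\asdim_{AN}S\le\dim S\le\delta(G).\qedhere
\]
\end{proof}

The other dimension formulas of \cite{HP} follow.

\begin{Cor}
Every connected Lie group $G$ with a left invariant Riemannian metric satisfies
$\dim_{AN}G=\dim G$.
\end{Cor}

\begin{proof}
Let $n=\dim G$. The topological dimension of a metric space is at most its Assouad-Nagata
dimension \cite[Proposition 2.2]{LS}, so we need only the upper bound. Theorem \ref{Main}
gives an $n$-dimensional control function $cr+b$, which is at most $(c+b/r_0)r$ for
$r\ge r_0$. It remains to treat the scales below some $r_0>0$.

Choose $\varepsilon>0$ such that $B(\varepsilon)$ is bilipschitz equivalent to a subset of
$\RR^n$. Then $\dim_{AN}B(\varepsilon)\le n$. Let $Y$ be a maximal $\varepsilon$-separated
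subset of $G$. Comparing volumes shows that each point of $Y$ has boundedly many others
within $3\varepsilon$. So $Y$ splits into finitely many $3\varepsilon$-separated sets
$Y_i$. The sets $Y_iB(\varepsilon)$ cover $G$, and each consists of isometric copies of
$B(\varepsilon)$ that are at least $\varepsilon$ apart. Hence, for all small $r$, each is a
union of $n+1$ sets with $O(r)$-bounded $r$-components. By Lemma \ref{Union}, applied
colour by colour, this property passes to finite unions, and so to $G$.
\end{proof}

\begin{Cor}
Let $\Gamma$ be a finitely generated group with a word metric. If $\Gamma$ is a cocompact
lattice in a connected Lie group $G$, then $\asdim_{AN}\Gamma=\dim(G/C)$. If $\Gamma$ is
polycyclic, then $\asdim_{AN}\Gamma$ is its Hirsch length.
\end{Cor}

\begin{proof}
A cocompact lattice is quasi-isometric to the ambient group. A polycyclic group has a
finite index subgroup that is a cocompact lattice in a simply connected solvable Lie group,
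and the dimension of that Lie group is the Hirsch length
\cite[Chapters III and IV]{Raghunathan}. Now apply Theorem \ref{Main}.
\end{proof}

\end{document}
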